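\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb U}
\newcommand{\LH}{\mathbb L}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\SQS}{\mathrm{SQS}}
\newcommand{\CQS}{\mathrm{CQS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Two chord-arc weldings suffice]{Two chord-arc weldings suffice\\ in the BMO Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei and Matsuzaki proved that the chord-arc curve subspace $T_c$ generates the BMO Teichm\"uller space $T_b$ as a group. We show that two factors always suffice, which is optimal: every strongly quasisymmetric homeomorphism of the circle is the composition of two conformal weldings of chord-arc curves. More generally, every compact subset of $T_b$ is carried into $T_c$ by a single right translation. This fails for bounded subsets. The factors are obtained by solving a nonlinear boundary value problem for conformal maps.
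\end{abstract}

\maketitle

\section{Introduction}

Many subspaces of the universal Teichm\"uller space can be described either by the regularity of a Jordan curve or by the regularity of a circle homeomorphism. The second description carries a group law which is hard to see in the first. It is therefore natural to ask how a geometrically defined class of curves behaves under this law. We study this question for chord-arc curves.

Let $g$ and $f$ be conformal maps of the unit disk $\D$ and of its exterior onto the two sides of a Jordan curve $\Gamma$. The homeomorphism $g^{-1}\circ f$ of the unit circle $\mathbb S$ is the conformal welding of $\Gamma$. It is quasisymmetric exactly when $\Gamma$ is a quasicircle. The homeomorphisms whose derivatives are $A_\infty$ weights form the group $\SQS$ of strongly quasisymmetric homeomorphisms, and the corresponding curves are the Bishop--Jones quasicircles (see \cite{AZ,BJ,FKP}). The set $\CQS$ of weldings of chord-arc curves is contained in $\SQS$, and examples of Semmes \cite{Se} and Bishop \cite{Bi} show that the inclusion is proper. Taking quotients by the M\"obius group, we obtain the BMO Teichm\"uller space $T_b$ and its open subset $T_c$.

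Wei and Matsuzaki \cite[Theorem 3.3]{WM} proved that every element of $T_b$ is a finite composition of elements of $T_c$; see also \cite[Proposition 4.6]{Ma}. Their argument rests on the connectedness of $T_b$, and the number of factors depends on the element. To our knowledge, no uniform bound has been obtained. Rodriguez \cite{Ro} showed that every orientation-preserving circle homeomorphism is a composition of two conformal weldings, but his factors are log-singular and so never quasisymmetric. An operator-theoretic characterization of $\CQS$ has recently been given by Liu \cite{Li}.

In this paper, we prove that
$$T_b=T_c\ast T_c,$$
with chord-arc constants controlled by the $A_\infty$ constant of the given homeomorphism (Corollary \ref{two}). Since $T_c\ne T_b$, the number two cannot be lowered. Our main result is stronger: for every compact set $\mathcal C\subset T_b$, there is $\sigma\in T_c$ such that $\mathcal C\ast\sigma^{-1}\subset T_c$ (Theorem \ref{main}). Compactness cannot be replaced by boundedness (Proposition \ref{sharp}).

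Given $h_0,\dots,h_n\in\SQS$, we look for one homeomorphism $k$ such that all $k\circ h_j^{-1}$ belong to $\CQS$. The conformal maps $g_j$ of these weldings are defined on a common half-plane. We require that they nearly satisfy, around each point, a relation
\begin{equation}\label{balance}
\prod_{j=0}^n|g_j'|^{\alpha_j}=\text{constant},\qquad \alpha_j\geqslant0,\quad \sum_{j=0}^n\alpha_j=1,
\end{equation}
where the weights $\alpha_j$ change slowly from point to point.

After the preliminaries of Section 2, we show in Section 3 that \eqref{balance} forces the curves to be uniform quasicircles (Proposition \ref{rigid}). The main tool is the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}. In Section 4, we show that a one-sided form of \eqref{balance} bounds the $A_\infty$ constant of $k$ (Proposition \ref{entropy}), using estimates of the type found in \cite{Dy,FKP}. In Section 5, we choose the weights so that none of the derivatives can grow much towards the boundary. For $n=1$, this writes a BMO function as a difference of two functions of bounded upper oscillation, as in Coifman and Rochberg \cite{CR} and Jones \cite{Jo}. The rule for the weights is a continuous form of the projected gradient method of Zinkevich \cite{Zi}, and it was suggested by the approachability theorem of Blackwell \cite{Bl}. In Section 6, the Leray--Schauder theorem produces $k$ (Theorem \ref{finite}). In Section 7, we pass to compact sets.

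Our factorization is not canonical, and we do not claim that it can be chosen continuously. Some constants come from compactness arguments and are not explicit.

\section{Preliminaries}

In this section, we fix notation and collect the known facts that we use. General references are \cite{Ah,AIM,Po} for conformal and quasiconformal maps and \cite{Ga} for BMO. The letters $C$ and $c$ denote positive constants, and $X\asymp Y$ means $C^{-1}Y\leqslant X\leqslant CY$.

A rectifiable Jordan curve is \emph{chord-arc} if the length of the shorter arc between any two of its points is at most a constant times their distance. The set $\CQS$ is invariant under composition with M\"obius transformations of $\mathbb S$ on either side. It is also invariant under taking inverses, which corresponds to reflecting the curve \cite[Proposition 3.1]{WM}.

We identify $T_b$ with the group of elements of $\SQS$ fixing $1,i,-1$. The group law is written $\ast$, and $R_\sigma(\tau)=\tau\ast\sigma^{-1}$ is the right translation. For a Beltrami coefficient $\mu$ on $\D$, let $\|\mu\|_\ast$ be the sum of $\|\mu\|_\infty$ and the square root of the Carleson norm of $|\mu|^2(1-|z|^2)^{-1}dxdy$. The Teichm\"uller projection $\pi$ is an open map of $\{\|\mu\|_\infty<1,\ \|\mu\|_\ast<\infty\}$ onto $T_b$, and right translations are homeomorphisms of $T_b$ \cite[Theorem 5.1, Remark 5.1]{SW}.

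We lift maps by $z\mapsto e^{2\pi iz}$, so that $\D$ and its exterior correspond to the upper and lower half-planes $\UH$ and $\LH$. A map is \emph{equivariant} if it commutes with $z\mapsto z+1$. Homeomorphisms of $\mathbb S$ are identified with increasing equivariant homeomorphisms of $\R$. For a bounded interval $I$ with midpoint $x_I$, we put $z_I=x_I+i|I|$ and write $\av b_I$ for the mean of $b$ over $I$. A function on $\R$ and its Poisson integral are denoted by the same letter. We have
\begin{equation}\label{bloch}
|\av b_I-b(z_I)|+y|\nabla b(x+iy)|+y^2|\nabla^2b(x+iy)|\leqslant C\|b\|_{\BMO}.
\end{equation}
A $1$-periodic harmonic function $b$ is the Poisson integral of a BMO function if and only if $|\nabla b|^2y\,dxdy$ is a Carleson measure, and the Carleson norm is comparable to $\|b\|_{\BMO}^2$.

For a locally absolutely continuous homeomorphism $h$, we define
$$A(h)=\sup_I\big(\log\av{h'}_I-\av{\log h'}_I\big).$$
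Then $h\in\SQS$ if and only if $A(h)<\infty$. This quantity and the constants in a reverse H\"older inequality for $h'$ control each other. A bound for $A(h)$ and $A(\tilde h)$ gives bounds for $A(h^{-1})$, $A(h\circ\tilde h)$ and the quasisymmetry constant of $h$ (see \cite{CF,Hr}). The reverse H\"older inequality for $(h^{-1})'$ and the John--Nirenberg inequality give
\begin{equation}\label{pull}
\av{|b\circ h-\av b_{h(J)}|}_J\leqslant C(A(h))\,\|b\|_{\BMO}.
\end{equation}
Let $w$ be a quasiconformal self-map of $\D$ which fixes either $0$ or the points $1,i,-1$, and let $\mu$ be its coefficient. By \cite[Theorem 2.3]{FKP}, there is an absolute constant $C$ such that
\begin{equation}\label{fkp}
\|\mu\|_\ast\leqslant1/2\quad\Longrightarrow\quad A(w|_{\mathbb S})\leqslant C.
\end{equation}

An equivariant quasisymmetric homeomorphism $k$ has a unique \emph{welding pair} $(g,f)$. These are equivariant conformal maps of $\UH$ and $\LH$ onto the two sides of a quasicircle through $\infty$, with $g\circ k=f$ on $\R$ and $g(0)=0$. They satisfy $g'\to1$ and $f'\to1$ as $|y|\to\infty$. For any injective $g:\R\to\C$, we set
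$$q(g)=\sup\Big\{\frac{|g(x_2)-g(x_1)|}{|g(x_3)-g(x_1)|}\ \Big|\ x_2\text{ lies between }x_1\text{ and }x_3\Big\},$$
and we put $q(g)=\infty$ if $g$ is not injective. The number $q(g)$, the quasisymmetry constant of $k$, and the least dilatations of quasiconformal extensions of $g$ and $f$ to $\C$ control one another. With constants depending only on $q(g)$, we have
\begin{equation}\label{size}
|g(b)-g(a)|\asymp\diam g(I)\asymp|I|\,|g'(z_I)|\qquad(I=[a,b]),
\end{equation}
and similarly for $f$ with $\bar z_I$ in place of $z_I$.

\begin{lemma}\label{criterion}
Let $(g,f)$ be the welding pair of $k$. Suppose that
$$\int_I|g'(x+iy)|\,dx\leqslant C_0|I|\,|g'(z_I)|\qquad(0<y\leqslant|I|)$$
for every interval $I$. Then $k\in\CQS$, with a chord-arc constant depending only on $C_0$ and $q(g)$.
\end{lemma}

\begin{proof}
Letting $y\to0$ and using \eqref{size}, we see that $g([a,b])$ has length at most $C|g(b)-g(a)|$. The curve $g(\R)$ lies in a strip $|\operatorname{Im}w|\leqslant C$. Two points of its projection have lifts $w,w'$ with $|\operatorname{Re}(w-w')|\leqslant1/2$, and then $|w-w'|\asymp|e^{2\pi iw}-e^{2\pi iw'}|$. Hence the projection is chord-arc.
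\end{proof}

\section{Balanced derivatives give uniform quasicircles}

In this section, we consider the exact relation \eqref{balance}. The maps here need not be equivariant.

\begin{proposition}\label{rigid}
For every $K\geqslant1$, there is $Q_0(K)$ with the following property. Let $g$ be a conformal map of $\UH$ which has some quasiconformal extension to $\C$. Let $F_0,\dots,F_n$ be $K$-quasiconformal self-maps of $\C$ which are conformal on $g(\UH)$. If the maps $g_j=F_j\circ g$ satisfy \eqref{balance} on $\UH$, then $q(g)\leqslant Q_0(K)$.
\end{proposition}

The bound depends neither on $n$ nor on the extension of $g$. For the proof, we introduce a compact class which contains the limits of such data.

Let $\mathcal F_K$ be the compact space of $K$-quasiconformal self-maps of $\C$ fixing $0$ and $1$. For $F\in\mathcal F_K$, there is a unique continuous branch
$$L_F(w,w')=\log\frac{F(w)-F(w')}{w-w'}\quad(w\ne w'),\qquad L_F(0,1)=0,$$
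because $F$ is an orientation-preserving homeomorphism. It depends continuously on $F$. If $F$ is conformal near $w$, the mean of $L_F(w,\cdot)$ over a small circle about $w$ is a value $L_F(w)$ of $\log F'(w)$.

A \emph{configuration} consists of a Borel probability measure $\alpha$ on $\mathcal F_K$, a constant $\omega$ with $|\omega|=1$, and a continuous function $U\geqslant0$ on $\C$ with $U(0)=0$. We require that, on the set $\{U>0\}$, every $F\in\supp\alpha$ is conformal and
\begin{equation}\label{config}
2\,\partial U(w)=\omega\exp\int L_F(w)\,d\alpha(F).
\end{equation}
In particular, $U$ is harmonic where it is positive. Let $d(w)$ be the distance from $w$ to $\{U=0\}$, and put
$$\lambda(w,r)=\exp\int\log|F(w+r)-F(w)|\,d\alpha(F).$$
Note that $\lambda(0,1)=1$. By the distortion theorem for quasiconformal maps,
\begin{equation}\label{power}
C^{-1}\Big(\frac{r'}r\Big)^{K}\leqslant\frac{\lambda(w',r')}{\lambda(w,r)}\leqslant C\Big(\frac{r'}r\Big)^{1/K}\qquad\text{if }B(w',r')\subset B(w,r).
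\end{equation}
On $\{U>0\}$, we also have
\begin{equation}\label{grad}
|\nabla U(w)|\asymp\frac{\lambda(w,d(w))}{d(w)},\qquad U(w)\leqslant C\lambda(w,d(w)).
\end{equation}
The first estimate is the Koebe theorem for the maps $F$. The second follows by integrating it along the segment to a nearest zero of $U$. These constants depend only on $K$.

The functions $U$ are thus locally equicontinuous, and every sequence of configurations has a subsequence for which $\alpha$ converges weakly, $\omega$ converges, and $U$ converges locally uniformly. The limit is a configuration. Indeed, every map in the support of the limit measure is a limit of maps in the supports, and \eqref{config} passes to the limit by the mean value description of $L_F(w)$.

Two operations produce new configurations. The \emph{rescaling} by $r>0$ replaces each $F$ by $F(r\,\cdot)/F(r)$ and $U$ by $U(r\,\cdot)/\lambda(0,r)$, and changes $\omega$. For $G\in\supp\alpha$, the \emph{change of coordinate} replaces each $F$ by $F\circ G^{-1}$, $U$ by $U\circ G^{-1}$, and $K$ by $K^2$.

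We use the following theorem (\cite{ACF}; see \cite[Theorems 2.4 and 2.9]{PSU}). Let $U_1,U_2\geqslant0$ be continuous subharmonic functions on $\C$ with $U_1U_2=0$ and $U_1(0)=U_2(0)=0$, and write $B_r=B(0,r)$. Then
$$\Phi(r)=\frac1{r^4}\int_{B_r}|\nabla U_1|^2\int_{B_r}|\nabla U_2|^2$$
is nondecreasing. If $\Phi$ is a positive constant, then $U_1=a_1\ell^+$ and $U_2=a_2\ell^-$ for a nonzero real linear function $\ell$ and constants $a_1,a_2>0$.

\begin{lemma}\label{twophase}
In a configuration, the set $\{U>0\}$ cannot have two distinct components $\Omega_1,\Omega_2$ such that, for some $c>0$, every circle $|w|=r$ contains a point of each $\Omega_i$ with $d(w)\geqslant cr$.
\end{lemma}

\begin{proof}
Suppose the contrary. Put $U_i=U1_{\Omega_i}$, and replace $U$ by $U_1+U_2$. The hypothesis and \eqref{grad} give the lower bound in
$$\int_{B_r}|\nabla U_i|^2\asymp\lambda(0,r)^2,$$
and the Caccioppoli inequality and \eqref{grad} give the upper bound. For $F\in\supp\alpha$, let $\Phi_F$ be the function $\Phi$ of the pair $U_i\circ F^{-1}$. The Dirichlet integral is conformally invariant, and $F^{-1}(B_{|F(r)|})$ lies between $B_{r/C}$ and $B_{Cr}$. Hence,
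\begin{equation}\label{acf}
\Phi_F(|F(r)|)\asymp\big(\lambda(0,r)/|F(r)|\big)^4.
\end{equation}

By monotonicity, the functions $F\mapsto\log(\lambda(0,r)/|F(r)|)$ are uniformly bounded from below on $\supp\alpha$ for $r\geqslant1$. Their integrals with respect to $\alpha$ vanish. By Fatou's lemma and \eqref{acf}, $\Phi_G$ is bounded for some $G\in\supp\alpha$. After the change of coordinate by $G$, the function $\Phi$ of the pair $U_1,U_2$ itself has a finite positive limit at infinity, and $\lambda(0,r)\asymp r$ for $r\geqslant1$.

Rescale by a sequence $r_m\to\infty$, and pass to a subsequence along which the configurations, the two functions $U_i$, and the numbers $\lambda(0,r_m)/r_m$ converge. Since $2|\nabla U_i|^2=\Delta(U_i^2)$ as distributions, the Dirichlet integrals over disks converge too. So $\Phi$ is a positive constant in the limit, and there $U=a_1\ell^++a_2\ell^-$.

Every $F$ in the support of the limit measure is now conformal off a line, and is therefore the identity. By \eqref{config}, $\nabla U$ takes the same value on the two sides of the line. But its values $a_1\nabla\ell$ and $-a_2\nabla\ell$ are different.
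\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
By a similarity of the image plane, we may take any point of $g(\R)$ as the origin and any length as the unit. We then normalize $F_j\in\mathcal F_K$, and dilate $\UH$ so that the constant in \eqref{balance} is $1$. The map $\Psi=g^{-1}$ satisfies $|\Psi'|=\prod|F_j'|^{\alpha_j}$. Hence $U=\operatorname{Im}\Psi$, extended by zero, and $\alpha=\sum\alpha_j\delta_{F_j}$ define a configuration. By the Koebe theorem,
\begin{equation}\label{height}
y\asymp\lambda(w,d(w))\qquad(w=g(x+iy)).
\end{equation}
All constants in this proof depend only on $K$.

Put $\rho=\rho(x,y)=\max_{0\leqslant s\leqslant y}|g(x+is)-g(x)|$. We first claim that
\begin{equation}\label{john}
d(g(x+iy))\asymp\rho,\qquad y\asymp\lambda(g(x),\rho).
\end{equation}
Write $\lambda=\lambda(g(x),\rho)$ and $d_s=d(g(x+is))$, so that $d_s\leqslant\rho$ for $s\leqslant y$. By \eqref{power} and \eqref{height},
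$$c\lambda(d_s/\rho)^K\leqslant s\leqslant C\lambda(d_s/\rho)^{1/K}.$$
The left inequality gives
$$\rho\leqslant\int_0^y|g'(x+is)|\,ds\leqslant C\int_0^yd_s\frac{ds}s\leqslant C\rho\,(y/\lambda)^{1/K}.$$
Thus $y\geqslant c\lambda$, and the right inequality with $s=y$ proves \eqref{john}.

Suppose now that the proposition fails. Then there is a sequence of data, with points $x_2$ between $x_1$ and $x_3$, such that $R=|g(x_2)-g(x_1)|$ and $r=|g(x_3)-g(x_1)|$ satisfy $R/r\to\infty$. We normalize so that $g(x_1)=0$ and $rR=1$. Put $y=|x_2-x_1|$. Following the path through $x_1$, $x_1+iy$, $x_2+iy$ and $x_2$, we obtain $R\leqslant C\rho(x_1,y)$ from \eqref{john} and the Koebe theorem. Therefore,
$$|x_3-x_1|\geqslant y\geqslant c\lambda(0,R)\to\infty,\qquad g(x_3)\to0.$$

Pass to a limit configuration. By \eqref{john}, we may assume that the curves $y\mapsto g(x_1+iy)$ and $y\mapsto g(x_3+iy)$ converge locally uniformly on $(0,\infty)$ to curves $\gamma_1,\gamma_2$ with
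$$U(\gamma_i(y))=y\asymp\lambda(0,|\gamma_i(y)|).$$
Each $\gamma_i$ runs from $0$ to $\infty$ in a component $\Omega_i$ of $\{U>0\}$. By \eqref{power} and \eqref{grad}, we have $d(w)\geqslant c|w|$ on $\gamma_i$. If $\Omega_1=\Omega_2$, we could join $\gamma_1(1)$ to $\gamma_2(1)$ by a path in $\{U>0\}$. The derivatives $\Psi'$ would be uniformly bounded near this path, and so $|x_3-x_1|$ would be bounded. Hence $\Omega_1\ne\Omega_2$, contrary to Lemma \ref{twophase}.
\end{proof}

\section{Balanced derivatives bound the $A_\infty$ constant}

In this section, we prove the second a priori estimate. It depends on the square root in the following lemma. The pointwise estimate \eqref{dynkin} in its proof is a half-plane form of Dyn'kin's inequality \cite{Dy}, and the relation between $A(k)$ and the numbers $\eta(J)$ goes back to \cite{FKP}.

\begin{lemma}\label{sqrt}
Let $(g,f)$ be the welding pair of $k\in\SQS$. With a constant $C$ depending only on $q(g)$, we have
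$$\|\log|f'|\|_{\BMO}\leqslant C\sqrt{1+A(k)},\qquad\|\log|g'|\|_{\BMO}\leqslant C\sqrt{1+A(k^{-1})}.$$
\end{lemma}

\begin{proof}
By reflection, it suffices to treat $f$. For an interval $J$ with halves $J_\pm$, put
$$\eta(J)=\frac{|k(J_+)|-|k(J_-)|}{|k(J)|},\qquad e(J)=\log\av{k'}_J-\av{\log k'}_J.$$
Then $0\leqslant e\leqslant A(k)$ and
$$e(J)-\tfrac12\big(e(J_+)+e(J_-)\big)=-\tfrac12\log(1-\eta(J)^2)\geqslant\tfrac12\eta(J)^2.$$
Summing over the family $\mathcal D(I)$ of dyadic subintervals of any interval $I$, we obtain
\begin{equation}\label{eta}
\sum_{J\in\mathcal D(I)}\eta(J)^2|J|\leqslant2A(k)|I|.
\end{equation}

Let $\mu$ be the coefficient of the Beurling--Ahlfors extension \cite{BA}
$$G(x+iy)=\frac12\int_{-1}^1k(x+ys)\,ds+i\int_0^1\big(k(x+ys)-k(x-ys)\big)\,ds.$$
Fix $x+iy\in\UH$ and $J=[x-y,x+y]$, and let $\ell$ be the affine function equal to $k$ at the endpoints of $J$. Differentiation gives $|\partial G|\geqslant|k(J)|/(4y)$. Since $\bar\partial G$ is linear in $k$ and vanishes for affine $k$, it also gives
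$$y|\bar\partial G|\leqslant C\big(|k(x)-\ell(x)|+\av{|k-\ell|}_J\big).$$
On $J$, the function $k-\ell$ is the sum of the tent functions over $J'\in\mathcal D(J)$ of heights $-\frac12\eta(J')|k(J')|$. Therefore,
$$|\mu(x+iy)|\leqslant C\sum_{J'\in\mathcal D(J)}|\eta(J')|\,\frac{|k(J')|}{|k(J)|}\,\frac{|J'|}{|J|}.$$
The weights in this sum add up to $2$, and $|k(J')|/|k(J)|\leqslant C(|J'|/|J|)^c$ by quasisymmetry. The Cauchy--Schwarz inequality yields
$$|\mu(x+iy)|^2\leqslant Ca(J),\qquad a(J)=\sum_{J'\in\mathcal D(J)}\eta(J')^2\Big(\frac{|J'|}{|J|}\Big)^{1+c}.$$
By \eqref{eta}, $\sum_{J\in\mathcal D(I)}a(J)|J|\leqslant CA(k)|I|$ for all $I$. Given $I_0$, average this over the intervals $I=[t,t+s]$ with $2|I_0|\leqslant s\leqslant4|I_0|$ and $|t-x_{I_0}|\leqslant6|I_0|$. We obtain
\begin{equation}\label{carleson}
\int_{I_0}\int_0^{|I_0|}|\mu|^2\,\frac{dy\,dx}y\leqslant CA(k)|I_0|.
\end{equation}

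Extend $f$ to $\UH$ by $g\circ G$, so that its coefficient is $\mu$ on $\UH$ and $0$ on $\LH$. Fix $z=x-iy\in\LH$. The Koebe theorem gives $|f'(x-i2^my)|\leqslant2^m|f'(z)|$. The same holds for the normalized maps with coefficients $t\mu$, $|t|<1/\|\mu\|_\infty$, so Harnack's inequality in $t$ improves $2^m$ to $2^{(1-c)m}$. Hence,
$$\diam f(B(x,2^my))\leqslant C2^{(2-c)m}y|f'(z)|.$$
The boundary term in the Cauchy--Pompeiu formula for $f''$ on these disks therefore tends to zero, and
$$f''(z)=-\frac2\pi\int_{\UH}\frac{\mu\,\partial f(\zeta)}{(\zeta-z)^3}\,dA(\zeta).$$
We split the integral into dyadic annuli about $x$ and use $\int_B|\partial f|^2\leqslant C(\diam f(B))^2$. This gives
\begin{equation}\label{dynkin}
y\Big|\frac{f''(z)}{f'(z)}\Big|\leqslant C\sum_{m\geqslant1}2^{-cm}\,\theta(x,2^my),\qquad\theta(x,r)^2=\frac1{r^2}\int_{B(x,r)}|\mu|^2.
\end{equation}
Since $\theta$ is bounded, Fubini's theorem and \eqref{carleson} show that
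$$\int_I\int_0^{|I|}\theta(x,2^my)^2\,\frac{dy\,dx}y\leqslant C(m+A(k))|I|.$$
Thus $|f''/f'|^2|y|\,dxdy$ has Carleson norm at most $C(1+A(k))$.
\end{proof}

In the rest of the paper, $h_0=\id,h_1,\dots,h_n$ are equivariant homeomorphisms with $A(h_j)\leqslant A_0$. Given $k$, we write $k_j=k\circ h_j^{-1}$ and denote the welding pair of $k_j$ by $(g_j,f_j)$.

\begin{proposition}\label{entropy}
Suppose that $q(g_0)\leqslant Q$, and that all $h_j$, $g_j$ and $f_j$ are of class $C^1$ up to $\R$ with nonvanishing derivatives. Suppose also that, for every interval $I$, there are $\alpha_j\geqslant0$ with $\sum\alpha_j=1$ and
\begin{equation}\label{onesided}
\sum_{j=0}^n\alpha_j\log\frac{|g_j'(x)|}{|g_j'(z_I)|}\leqslant1\qquad(x\in I).
\end{equation}
Then $A(k)$ and all $\|\log|g_j'|\|_{\BMO}$ are bounded by a constant depending only on $A_0$ and $Q$.
\end{proposition}

\begin{proof}
The numbers $q(g_j)$ are bounded in terms of $A_0$ and $Q$. Put $A^\ast=\max_jA(k_j)$, which is finite by the smoothness assumption. Fix an index $i$ and an interval $J$, and let $I=k_i(J)$. For each $j$, the map $h=h_j\circ h_i^{-1}$ satisfies $g_j\circ k_i=f_j\circ h$. Differentiating this relation and applying \eqref{size} to the arc $g_j(I)=f_j(h(J))$, we obtain on $J$
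$$\log\frac{\av{k_i'}_J}{k_i'}=\log\frac{|g_j'\circ k_i|}{|g_j'(z_I)|}-\log\frac{|f_j'\circ h|}{|f_j'(\bar z_{h(J)})|}+\log\frac{\av{h'}_J}{h'}+O(1).$$

Multiply by $\alpha_j$, sum over $j$, and take the mean over $J$. The first terms contribute at most $1$, by \eqref{onesided}. The second terms contribute at most $C\sqrt{1+A^\ast}$, by \eqref{bloch}, \eqref{pull} and Lemma \ref{sqrt}. The third terms contribute at most $C$. Taking the supremum over $i$ and $J$, we find $A^\ast\leqslant C\sqrt{1+A^\ast}$, so $A^\ast\leqslant C$. This also bounds $A(k_j^{-1})$, and Lemma \ref{sqrt} completes the proof.
\end{proof}

\section{A slowly varying choice of the weights}

In this section, we define the operator which selects the weights. Let $u=(u_1,\dots,u_n)$ be a real, H\"older continuous, $1$-periodic function of mean zero, and put $u_0=0$. Let $\Sigma\subset\R^n$ be the simplex with vertices $e_0=0$ and the unit vectors $e_1,\dots,e_n$. Fix $0<\eps\leqslant1$.

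For $x\in\R$, we follow the path $u(x+iy)$ as $y$ decreases from $\infty$ to $0$. All differentials below refer to this direction. The path starts at $0$, and its variation is at most $C_\gamma\|u\|_{C^\gamma}$ for $0<\gamma<1$. By the solution of the Skorokhod problem in a convex set \cite{Ta}, there are unique continuous paths $\beta\in\Sigma$ and $\xi$ of bounded variation, starting at $0$, such that
\begin{equation}\label{skor}
\beta+\xi=\eps u,\qquad(\beta-p)\cdot d\xi\geqslant0\quad\text{for all }p\in\Sigma.
\end{equation}
Thus $\beta$ follows $\eps u$ except when it is stopped by the boundary of $\Sigma$. We regard $\beta$ as a function on $\overline\UH$, and define
$$V(x+iy)=\int_y^\infty\beta(x+is)\cdot\partial_su(x+is)\,ds,\qquad v=V|_\R.$$
As usual, $v$ also denotes its Poisson integral, which differs from $V$. Since $dV=-\beta\cdot du$, we have for $p\in\Sigma$
\begin{equation}\label{identity}
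d(V+p\cdot u)=-\frac1{2\eps}\,d|\beta-p|^2-\frac1\eps(\beta-p)\cdot d\xi.
\end{equation}

We need two standard estimates for \eqref{skor}. First, solutions for two inputs $u$ and $\tilde u$ satisfy $\frac12d|\beta-\tilde\beta|^2\leqslant\eps(\beta-\tilde\beta)\cdot d(u-\tilde u)$. Therefore, if they agree at some time, then from that time on
\begin{equation}\label{contract}
|\beta-\tilde\beta|\leqslant\eps\Var(u-\tilde u).
\end{equation}

Second, if $\eps u$ oscillates by at most $\delta\leqslant\delta_0(n)$ on a segment, then on this segment
\begin{equation}\label{variation}
\Var\xi\leqslant C(n)\delta.
\end{equation}
To see this, mark the initial values by a prime, and choose $p$ with $|p-\beta'|\leqslant C(n)\delta$ and $B(p,2\delta)\subset\Sigma$. Put $\zeta=p+\eps(u-u')-\beta$, so that $d\zeta=d\xi$. The ball of radius $\delta$ about $p+\eps(u-u')$ lies in $\Sigma$, so \eqref{skor} gives $\zeta\cdot d\zeta\leqslant-\delta|d\xi|$. Integration yields $\delta\Var\xi\leqslant\frac12|p-\beta'|^2$.

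\begin{lemma}\label{select}
The map $u\mapsto v$ sends each bounded subset of $C^\gamma$ to a bounded subset of $C^{\gamma/2}$, and is continuous on it for uniform convergence.

Suppose further that $\|u_j\|_{\BMO}\leqslant M$ for all $j$ and that $\eps\leqslant\eps_0(n,M)$. For an interval $I$, put $\beta_I=\beta(z_I)$ and
$$E_I=v+\beta_I\cdot u-(v+\beta_I\cdot u)(z_I).$$
Then, with $C=C(n,M)$, the following statements hold:
\begin{itemize}
\item[(1)] $E_I\leqslant C\eps$ on $I$;
\item[(2)] the Poisson integral of $|E_I|$ at $z_I$ is at most $C\eps$;
\item[(3)] $(v+u_j)(x+iy)\leqslant(v+u_j)(x+iy')+C/\eps$ for $0<y\leqslant y'$ and $0\leqslant j\leqslant n$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{contract}, $|v-\tilde v|\leqslant(1+\Var u)\Var(u-\tilde u)$ at every point. Hence,
$$\|v-\tilde v\|_\infty\leqslant C(1+\|u\|_{C^\gamma})\|u-\tilde u\|_{C^{\gamma/2}}.$$
This gives the continuity. Taking for $\tilde u$ the translates of $u$ gives the bound in $C^{\gamma/2}$.

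For the remaining statements, we apply \eqref{contract} to two vertical lines, and to one vertical line and a constant input. With \eqref{bloch}, this gives
\begin{equation}\label{slow}
\begin{split}
|\beta(x+iy)-\beta(x'+iy)|&\leqslant C\eps|x-x'|/y,\\
|\beta(x+iy)-\beta(x+iy')|&\leqslant C\eps|\log(y/y')|.
\end{split}
\end{equation}
Put $W=V+\beta_I\cdot u$, so that
$$W(x+i|I|)=\int_{|I|}^\infty(\beta-\beta_I)\cdot\partial_su(x+is)\,ds.$$
By \eqref{bloch} and \eqref{slow}, the integrand varies by at most $C\eps|I|s^{-2}(1+\log(s/|I|))$ as $x$ ranges over $I$. Hence $|W(x+i|I|)-W(z_I)|\leqslant C\eps$ for $x\in I$.

We now integrate \eqref{identity} with $p=\beta_I$ from $x+i|I|$ down to $x$. At the starting point, $|\beta-\beta_I|\leqslant C\eps$. The last term in \eqref{identity} is nonpositive, and therefore
\begin{equation}\label{upper}
W(x)\leqslant W(z_I)+C\eps\qquad(x\in I).
\end{equation}

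For a lower bound, we use the Calder\'on--Zygmund stopping time. Select the maximal dyadic subintervals $J$ of $I$ with $\av{|u-\av u_I|}_J>2nM$, and repeat the selection inside each of them. Let $N(x)-1$ be the number of selected intervals containing $x$. Then $|\{x\in I\mid N(x)>m\}|\leqslant2^{-m}|I|$. By \eqref{bloch}, the lengths of these intervals cut the segment from $x+i|I|$ to $x$ into $N(x)$ pieces, on each of which $u$ oscillates by at most $C$. For small $\eps$, \eqref{variation} applies to each piece. Thus $\Var\xi\leqslant C\eps N$ and $|\beta-\beta_I|\leqslant C\eps N$ on the whole segment. Now \eqref{identity} gives $W(x)\geqslant W(z_I)-C\eps N(x)^2$, and hence
$$\av{|W-W(z_I)|}_I\leqslant C\eps.$$

We apply this estimate to the concentric intervals $2^mI$. Since $|\beta_{2^mI}-\beta_I|\leqslant C\eps m$, the mean oscillation of $W$ on $2^mI$ is at most $C\eps(m+1)$. Summing over $m$, we find that the Poisson integral of $|W-W(z_I)|$ at $z_I$ is at most $C\eps$. As $W=v+\beta_I\cdot u$ on $\R$, it follows that
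\begin{equation}\label{close}
|v(z_I)-V(z_I)|\leqslant C\eps.
\end{equation}
This proves (2), and with \eqref{upper} it proves (1).

Finally, \eqref{identity} with $p=e_j$ shows that $V+u_j$ increases by at most $(\diam\Sigma)^2/(2\eps)$ along any downward vertical segment. Every point of $\UH$ is of the form $z_I$, so (3) follows from \eqref{close}.
\end{proof}

\section{Simultaneous welding along chord-arc curves}

In this section, we combine the preceding estimates to treat finitely many homeomorphisms. For the next section, it is important that the first bound below is independent of $n$.

\begin{theorem}\label{finite}
Let $h_0=\id,h_1,\dots,h_n$ satisfy $A(h_j)\leqslant A_0$. Then there is an equivariant homeomorphism $k$ with $A(k)\leqslant C(A_0)$ such that the welding pairs $(g_j,f_j)$ of $k\circ h_j^{-1}$ satisfy
\begin{equation}\label{decrease}
|g_j'(x+iy)|\leqslant C(A_0,n)\,|g_j'(x+iy')|\qquad(0<y\leqslant y').
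\end{equation}
In particular, $k\circ h_j^{-1}\in\CQS$ for $0\leqslant j\leqslant n$, with chord-arc constants depending only on $A_0$ and $n$.
\end{theorem}

\begin{proof}
The last statement follows from \eqref{decrease}, the Koebe theorem and Lemma \ref{criterion}.

We may assume that the $h_j$ are real-analytic diffeomorphisms. Indeed, convolution with a Gaussian does not increase $A(h_j)$, because the geometric mean $\exp\av{\log h'}_I$ is concave in $h'$. Suppose that the theorem holds for the convolutions, with $k(0)=0$. As the width of the Gaussian tends to zero, a subsequence of the maps $k$ converges uniformly, and the welding pairs converge locally uniformly. The reverse H\"older inequality for $k'$ and \eqref{decrease} persist in the limit.

Each $h_j$ has a $K$-quasiconformal extension $H_j$ to $\LH$, where $K$ depends only on $A_0$. We put $Q=Q_0(K)+1$.

\smallskip
\emph{Step 1: the operator.} Let $X$ be the Banach space of $1$-periodic holomorphic functions on $\UH$ which are continuous up to $\R$ and tend to $0$ as $y\to\infty$, with the supremum norm. For $\psi\in X$, the map $g(z)=\int_0^ze^{\psi}$ is equivariant. The function $\psi\mapsto q(g)\in[1,\infty]$ is continuous. Indeed, it is clearly lower semicontinuous. If $g$ is injective on $\R$, then it is bi-Lipschitz there, and nearby maps differ from it by maps with small Lipschitz constants.

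Let $Y$ be the closed set of all $\psi$ with $q(g)\leqslant Q$. For $\psi\in Y$, the argument principle shows that $g$ maps $\UH$ conformally onto the upper side $\Omega$ of a quasicircle. Let $f$ be the equivariant conformal map of $\LH$ onto the other side with $f(0)=0$, and put $k=g^{-1}\circ f$. This determines the pairs $(g_j,f_j)$, with $(g_0,f_0)=(g,f)$. The formula
$$F_j=\begin{cases}g_j\circ g^{-1}&\text{on }\overline\Omega,\\ f_j\circ H_j\circ f^{-1}&\text{on }\C\setminus\Omega\end{cases}$$
defines a $K$-quasiconformal self-map of $\C$. We set
$$u_j=\log|g_j'|-\log|g'|=\log|F_j'|\circ g.$$

The map $h_j$ continues conformally to a strip about $\R$. Hence $f_j\circ h_j\circ f^{-1}$ continues $F_j|_\Omega$ conformally to a neighborhood of $\overline\Omega$. By \eqref{size} for $f$, the width of this neighborhood is bounded from below uniformly on $Y$. The Koebe theorem then bounds $F_j''/F_j'$ on $\Omega$. Moreover, $|g'(x+iy)|\leqslant Cy^{\gamma-1}$ for $y\leqslant1$, with $\gamma=\gamma(Q)\in(0,1)$. So the functions $u=(u_1,\dots,u_n)$, which have mean zero, form a bounded subset of $C^\gamma$ as $\psi$ ranges over $Y$. This bound may depend on the maps $h_j$.

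By the compactness of quasiconformal maps and the uniqueness of welding pairs, $g_j$ depends continuously on $\psi\in Y$ in the locally uniform topology. Together with the H\"older bound, this shows that $u$ depends continuously on $\psi$ in the supremum norm.

For $\eps>0$, let $v$ be the function associated with $u$ in Section 5. Let $\mathcal T\psi$ be the element of $X$ with real part $v-\int_0^1v\,dx$. By Lemma \ref{select} and the boundedness of conjugation on H\"older spaces, $\mathcal T:Y\to X$ is continuous and its image is bounded in $C^{\gamma/2}$. In particular, the image is relatively compact in $X$.

\smallskip
\emph{Step 2: a priori estimates.} Choose $M$, depending only on $A_0$, larger than twice the constant of Proposition \ref{entropy}. By Lemma \ref{sqrt}, we can also arrange that $\|u_j\|_{\BMO}<M$ when $\psi=0$, in which case $k=\id$. Consider a solution of
\begin{equation}\label{LS}
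\psi=t\,\mathcal T\psi,\qquad0\leqslant t\leqslant1,\quad\psi\in Y,\quad\max_j\|u_j\|_{\BMO}\leqslant M.
\end{equation}
We claim that, if $\eps$ is small enough in terms of $A_0$ and $n$ only, then
\begin{equation}\label{strict}
A(k)\leqslant C(A_0),\qquad\max_j\|u_j\|_{\BMO}<M,\qquad q(g)<Q.
\end{equation}

We have $\log|g_j'|=tv+u_j+\text{constant}$. For an interval $I$, let $(\alpha_1,\dots,\alpha_n)=t\beta_I$ and $\alpha_0=1-\sum_{j\geqslant1}\alpha_j\geqslant0$. Then
\begin{equation}\label{approx}
\sum_{j=0}^n\alpha_j\log\frac{|g_j'|}{|g_j'(z_I)|}=tE_I.
\end{equation}
By Lemma \ref{select}(1), condition \eqref{onesided} holds for small $\eps$. The functions $\log g_j'$ are H\"older continuous up to $\R$, and so are $\log f_j'$ by the Kellogg--Warschawski theorem. Proposition \ref{entropy} therefore gives the first two inequalities of \eqref{strict}.

If the third failed, there would be a sequence of data $h_j$ and of solutions of \eqref{LS} with $\eps\to0$ and $q(g)=Q$. For each of them, choose $x_1,x_2,x_3$ so that the ratio defining $q(g)$ tends to $Q$, and let $I$ have the endpoints $x_1$ and $x_3$. Move $I$ to $[0,1]$ by an increasing affine map, and compose each $g_j$ with a similarity so that it fixes $0$ and $1$. The maps $g$ have uniformly quasiconformal extensions. Along a subsequence, these extensions, the maps $F_j$ and the weights $\alpha_j$ converge. By Lemma \ref{select}(2) and Harnack's inequality, the right-hand side of \eqref{approx} tends to zero locally uniformly in the new coordinate. The limit thus satisfies \eqref{balance}, while $q(g)\geqslant Q>Q_0(K)$. This contradicts Proposition \ref{rigid}, and the claim is proved.

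\smallskip
\emph{Step 3: the fixed point.} Fix such an $\eps$, and take $R>\sup_Y\|\mathcal T\psi\|$. The set
$$\mathcal O=\{\psi\in X\mid q(g)<Q,\ \max_j\|u_j\|_{\BMO}<M,\ \|\psi\|<R\}$$
is bounded and open, and contains $0$. By \eqref{strict} and the choice of $R$, the equation $\psi=t\,\mathcal T\psi$ has no solution on $\partial\mathcal O$ for $0\leqslant t\leqslant1$. The Leray--Schauder theorem (see \cite{De}) gives $\psi\in\mathcal O$ with $\psi=\mathcal T\psi$. For this solution, $\log|g_j'|=v+u_j+\text{constant}$, and \eqref{decrease} is Lemma \ref{select}(3). The bound for $A(k)$ is in \eqref{strict}.
\end{proof}

\section{Compact sets and the optimal number of factors}

In this section, we prove the main theorem. The point is that \eqref{decrease} leaves room for a perturbation whose size does not depend on the constant in \eqref{decrease}.

\begin{theorem}\label{main}
For every compact subset $\mathcal C$ of $T_b$, there is $\sigma\in T_c$ such that $R_\sigma(\mathcal C)\subset T_c$.
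\end{theorem}

\begin{proof}
For $\tau\in T_b$ and $\delta>0$, the set $N_\delta(\tau)=\{\pi(\mu)\ast\tau\mid\|\mu\|_\ast<\delta\}$ is a neighborhood of $\tau$. Covering $\mathcal C$ by finitely many sets $N_{1/2}(\tau)$ and using \eqref{fkp}, we see that $A(h)\leqslant A_0$ on $\mathcal C$ for some $A_0$.

Let $\delta<1/4$ be a constant, to be chosen in terms of $A_0$ alone. Cover $\mathcal C$ by $N_\delta(h_1),\dots,N_\delta(h_n)$ with $h_j\in\mathcal C$, and let $k$ be given by Theorem \ref{finite}. Then $k\in\CQS$. It suffices to prove that $k\circ h^{-1}\in\CQS$ for $h=\pi(\mu)\ast h_j$ with $\|\mu\|_\ast<\delta$. Indeed, $h\circ k^{-1}$ then belongs to $\CQS$, and we can take for $\sigma$ the class of $k$.

Reflect $\mu$ to the exterior of $\D$ and lift it to a periodic coefficient $\tilde\mu$ on $\LH$. For $|t|<1/(2\delta)$, let $w_t$ be the equivariant quasiconformal self-map of $\LH$ with coefficient $t\tilde\mu$ which fixes $0$. On the circle, $w_1$ differs from $\pi(\mu)$ by a M\"obius transformation on the left. So we have to show that $k_j\circ w_1^{-1}\in\CQS$. By \eqref{fkp} and Theorem \ref{finite}, the constants $A$ of $k_j\circ w_t^{-1}$ and of its inverse are bounded in terms of $A_0$ alone.

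Let $G_t$ be the equivariant quasiconformal self-map of $\C$ fixing $0$ which is conformal on $g_j(\UH)$ and for which $G_t\circ f_j$ has the coefficient $t\tilde\mu$. The welding pair of $k_j\circ w_t^{-1}$ is $(G_t\circ g_j,\ G_t\circ f_j\circ w_t^{-1})$. The function
$$\phi_t=\log(G_t\circ g_j)'-\log g_j'$$
depends holomorphically on $t$, and $\phi_0=0$. By Lemma \ref{sqrt}, the Carleson norm of $|\phi_t'|^2y\,dxdy$ is at most $C(A_0)$. We apply the Schwarz lemma to $t\mapsto\phi_t'$, with values in $L^2(I\times(0,|I|),y\,dxdy)$, for each interval $I$. It shows that $b=\operatorname{Re}\phi_1$ satisfies $\|b\|_{\BMO}\leqslant C(A_0)\delta$.

Choose $\delta$ so small that the John--Nirenberg inequality and \eqref{bloch} give
$$\int_Ie^{b(x+iy)}\,dx\leqslant C|I|\,e^{b(z_I)}\qquad(0<y\leqslant|I|).$$
This choice depends only on $A_0$. The map $g=G_1\circ g_j$ has $|g'|=|g_j'|e^b$. By \eqref{decrease} and the Koebe theorem, it satisfies the hypothesis of Lemma \ref{criterion}. Hence $k_j\circ w_1^{-1}\in\CQS$.
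\end{proof}

The case of a single point gives the optimal form of the theorem of Wei and Matsuzaki.

\begin{corollary}\label{two}
Every $h\in\SQS$ is the composition of two conformal weldings of chord-arc curves whose chord-arc constants depend only on $A(h)$. In particular, $T_b=T_c\ast T_c$, and two is the least number of factors which suffices for all elements of $T_b$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{finite} with $n=1$ and $h_1=h$, and write $h=(k\circ h^{-1})^{-1}\circ k$. One factor is not enough because $T_c\ne T_b$.
\end{proof}

We finish by showing that compactness in Theorem \ref{main} cannot be weakened to a uniform bound for the $A_\infty$ constants. Note that composition with a rotation does not change $A(h)$.

\begin{proposition}\label{sharp}
There is $h\in\SQS$ such that, for every $k\in\SQS$, some rotation $\varrho$ of $\mathbb S$ satisfies $h\circ\varrho\circ k^{-1}\notin\CQS$.
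\end{proposition}

\begin{proof}
Here we pass between $\D$ and $\UH$ by M\"obius transformations. Since $T_c\ne T_b$, there is a Beltrami coefficient $\mu$ on $\UH$ such that $|\mu|^2y^{-1}dxdy$ is a Carleson measure and the normalized boundary map $h_\ast$ is not the welding of a chord-arc curve. Put $r_m=e^{-m^2}$. Define $\nu(z)=\mu(z/r_m)$ on the half-annuli $r_m/m<|z|<mr_m$ for $m\geqslant2$, and $\nu=0$ elsewhere.

If a Carleson square over $I$ meets several of these half-annuli, then all but the outermost lie in $\{|z|\leqslant C|I|\}$, and their radii decrease geometrically. Hence $|\nu|^2y^{-1}dxdy$ is a Carleson measure, and the normalized boundary map $h$ of $\nu$ is strongly quasisymmetric. Since $\nu(r_mz)\to\mu(z)$ almost everywhere, the maps $h(r_mx)/h(r_m)$ converge to $h_\ast$ locally uniformly.

Given $k$, choose a point of $\mathbb S$ at which $k$ has a nonzero derivative. Let $\varrho$ send it to the point corresponding to $0\in\R$. The blow-ups of $\varrho\circ k^{-1}$ at the image of the chosen point under $k$ converge to the identity. So a sequence of blow-ups of $h\circ\varrho\circ k^{-1}$ converges to $h_\ast$. If $h\circ\varrho\circ k^{-1}$ belonged to $\CQS$, these blow-ups would be the weldings of similar copies of one chord-arc curve through $\infty$. By the compactness of quasiconformal maps and the lower semicontinuity of length, $h_\ast$ would be the welding of a chord-arc curve. This is a contradiction.
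\end{proof}

\end{document}
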